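\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}
\renewcommand{\thepart}{\Roman{part}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\d}{{\mathrm d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title[The irrationality measure of $\pi$ is less than $7$]
{The irrationality measure of $\boldsymbol\pi$ is less than $\mathbf 7$:\\ a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 11J82}
\keywords{$\pi$; irrationality measure; linear forms; elementary proof}

\begin{abstract}
We give a short proof of the theorem of Zeilberger and Zudilin that the irrationality measure of $\pi$ does not exceed $7.103205334137\dots$\,. Changing the exponents in an integral of Moor and Rieck, we reach the bound $6.9238\dots$ with no removal of primes from denominators, no recurrence, no saddle-point method and no machine computation.
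\end{abstract}

\maketitle

\part*{Introduction: How much work does $\pi$ require?}

The \emph{irrationality measure} $\mu(x)$ of an irrational number $x$ records how closely fractions can approach it. It is the infimum of the exponents $\nu$ for which
$$
\biggl|x-\frac pq\biggr|>\frac1{q^\nu}
$$
whenever $p,q$ are integers and $q$ is large enough.

Mahler \cite{Mah53} opened the race for $\pi$ with $\mu(\pi)\le42$. Integrals of rational functions later brought the bound down to $8.0160\dots$ (Hata \cite{Hat93}), to $7.6063\dots$ (Salikhov \cite{Sal10}) and to $7.103205334137\dots$ (Zeilberger and Zudilin \cite{ZZ20}). Three preprints of 2026 go further. Bai \cite{Bai26} obtains $7.1018\dots$ by varying the exponents in \cite{ZZ20}. Moor and Rieck \cite{MR26} obtain $6.0446$ from a new integral. OpenAI \cite{OAI26} obtains the exact value $\mu(\pi)=2$, through an interpolation theorem in many variables whose proof uses zero estimates, blow-ups and Serre vanishing.

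No record is at stake here, then. Our purpose is to prove the Zeilberger--Zudilin bound with as little work as we can. We show that
\begin{equation}
\mu(\pi)\le\frac{37\log2}{14\log2-6}=6.9238\ldots<7,
\label{eq:main}
\end{equation}
by an argument whose every step can be checked with pencil and paper.

Part~\ref{partI} explains where the integral comes from and what we owe to earlier work, above all to \cite{MR26}. Part~\ref{partII} is the whole proof, and it uses nothing from Part~\ref{partI}.

\part{Choosing the integral}
\label{partI}

\subsection*{What is needed}

We want numbers $I_n=a_n+b_n\pi$, with $a_n,b_n$ rational, for which we control three things:
\begin{itemize}
\item[(i)] a common denominator of $a_n$ and $b_n$;
\item[(ii)] the decay of $I_n$;
\item[(iii)] the growth of $b_n$.
\end{itemize}
If the decay beats the denominator, a standard argument \cite[Remark~2.1]{Hat93} bounds $\mu(\pi)$.

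\subsection*{Two earlier integrals}

With the evident denominators, the integrals of \cite{ZZ20} give only $\mu(\pi)\le10.74\dots$\,. To arrive at $7.10\dots$ one has to remove many primes from these denominators, and this is done there with hypergeometric transformations and a generalization of the super Catalan numbers. Items (ii) and (iii) come from a computer-generated recurrence and Poincar\'e's lemma.

Moor and Rieck integrate $f(z)^n\,\d z/z$ from $1-i$ to $1+i$, where $f$ is the case $(A,B,C)=(5,3,2)$ of
\begin{equation}
\frac{(z-1)^A(z-2)^A(z^2-2z+2)^B}{z^{A+B-2C}(z^2-2)^{2C}}
=\frac{(w-3)^A(w-2)^B}{(w^2-8)^C},
\qquad w=z+\frac2z.
\label{eq:family}
\end{equation}
The zeros $1$, $2$, $1+i$ go back to Hata, and the use of a symmetric integrand to Salikhov. Moor and Rieck point out that their integral gives $6.747$ even if no primes are removed \cite[Sect.~1.2]{MR26}, and this is the simplest earlier route to the Zeilberger--Zudilin bound that we know. It still uses three different primitives of the integrand for~(i). For~(ii) it uses a polygon through a numerically located complex saddle point, on which the estimate is certified by $99$ rational numbers kept in a computer file \cite[Sects.~1.6 and~2]{MR26}.

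\subsection*{Tuning the exponents}

The highest order of a pole decides the denominators, so we make all the orders in \eqref{eq:family} equal: $A+B=4C$. After the substitution $z=1+i+2x$, the polynomials $z-2$, $z^2-2z+2$ and $z(z^2-2)$ become divisible by $1+i$, $4$ and $4$, respectively. The numerator therefore absorbs the powers of $2$ in the denominator if $A/2+2B\ge4C$, that is, if $A\le2B$.

We take the extreme case $(A,B,C)=(8,4,3)$. The logarithmic derivative of \eqref{eq:family} with respect to $w$ then has the numerator $2(3w-8)(w^2+3w-14)$, so the saddle points are real and one of them is rational. This suggests running along the real $w$-axis from $2$ to $8/3$, and then along a half-circle to the zero $w=3$. On this path, item~(ii) reduces to the inequality between the arithmetic and geometric means.

This estimate, and the treatment of the prime $2$ by a truncated power series in Lemma~\ref{lem3}, are what we add. The latter lets a single primitive serve for the whole proof. The shape of the integrand, its symmetry, the partial fractions for odd primes, and the treatment of (iii) by positivity and Fekete's lemma are all in \cite{MR26}, where varying the exponents is also discussed. The idea of expanding at an endpoint for the prime $2$, and then intersecting two bounds for the denominator, is from \cite[Lemmas 4 and 5]{ZZ20}.

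\part{A complete proof that the irrationality measure of $\pi$ is less than $7$}
\label{partII}

Write $d_m=\lcm(1,2,\dots,m)$. We quote three classical facts:
\begin{itemize}
\item $\pi$ is irrational (see \cite{Niv47});
\item $(\log d_m)/m\to1$ as $m\to\infty$ (the Prime Number Theorem);
\item if real numbers $c_1,c_2,\dots$ satisfy $c_{m+n}\ge c_m+c_n$ for all $m,n$, then $c_n/n$ tends to $\sup_n c_n/n$ (Fekete's lemma \cite{Fek23}).
\end{itemize}

\subsection*{The chosen integral}

Let
$$
N(z)=(z-1)^2(z-2)^2(z^2-2z+2),\qquad V(z)=z(z^2-2),
$$
and note that $V(1\pm i)=-4$. For $n=1,2,\dots$, define
\begin{equation}
I_n=-2i\int_{1-i}^{1+i}f(z)^n\,\frac{\d z}z,
\qquad\text{where}\quad f(z)=\frac{N(z)^4}{V(z)^6}
\label{eq:I}
\end{equation}
and the path is the straight segment. With $w=z+2/z$ we have
$$
(z-1)(z-2)=z(w-3),\quad z^2-2z+2=z(w-2),\quad (z^2-2)^2=z^2(w^2-8),
$$
so that
\begin{equation}
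f(z)=\frac{(w-3)^8(w-2)^4}{(w^2-8)^3}=f(2/z).
\label{eq:w}
\end{equation}

\subsection*{Arithmetic}

Expand the integrand in partial fractions:
\begin{equation}
R(z)=\frac{f(z)^n}z=P(z)+\sum_{\alpha}\sum_{j=0}^{6n}\frac{A_{\alpha,j}}{(z-\alpha)^{j+1}}.
\label{eq:pf}
\end{equation}
Here $\alpha$ runs over the zeros $0,\pm\sqrt2$ of $V$. The polynomial $P$ has degree $6n-1$, and its coefficients are integers because $zV(z)^{6n}$ is monic.

By \eqref{eq:w}, the substitution $z\mapsto2/z$ changes the sign of the differential $R(z)\,\d z$. It fixes each of the points $\pm\sqrt2$, and a residue does not depend on the local coordinate. Hence $A_{\pm\sqrt2,0}=0$, and
\begin{equation}
R(z)=\frac{b_n}z+H'(z),
\qquad
H(z)=\int_0^zP(u)\,\d u-\sum_\alpha\sum_{j=1}^{6n}\frac{A_{\alpha,j}}{j\,(z-\alpha)^j},
\label{eq:H}
\end{equation}
where $b_n=A_{0,0}$. The conjugation $\sqrt2\mapsto-\sqrt2$ only permutes the terms of \eqref{eq:pf}, so $H\in\Q(z)$.

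Thus $R$ has the primitive $H(z)+b_n\log z$ in the domain $\Re z>0$, $z\ne\sqrt2$. It follows that any path from $1-i$ to $1+i$ in this domain may be used in \eqref{eq:I}, and that
\begin{equation}
I_n=a_n+b_n\pi,
\qquad
a_n=-2i\bigl(H(1+i)-H(1-i)\bigr)=4\Im H(1+i)\in\Q.
\label{eq:ab}
\end{equation}

\begin{lemma}
\label{lem1}
The numbers $b_n$ are positive integers.
\end{lemma}

\begin{proof}
The residue $b_n$ is the constant term in the Laurent expansion of $f(z)^n$ at $0$. It is therefore also the constant term in the $n$th power of
\begin{equation}
f(-2x)=\frac{(1+x)^8(1+2x)^8(1+2x+2x^2)^4}{x^6(1-2x^2)^6}.
\label{eq:pos}
\end{equation}
The expansion of \eqref{eq:pos} in $0<|x|<1/\sqrt2$ has nonnegative integer coefficients and a positive constant term.
\end{proof}

\begin{lemma}
\label{lem2}
We have $d_{6n}a_n\in\Z[\frac12]$.
\end{lemma}

\begin{proof}
Let $\Lambda=\Z[\frac12,\sqrt2,i]$. The differences $\pm\sqrt2$, $\pm2\sqrt2$ of distinct zeros of $V$ are units of $\Lambda$. Hence the Taylor coefficients of $(z-\alpha)^{6n+1}R(z)$ at $\alpha$, which include the $A_{\alpha,j}$, lie in $\Lambda$. The numbers $1\pm i-\alpha$ are units too, since their product over $\alpha$ is $V(1\pm i)=-4$. The only other divisions in \eqref{eq:H} are by $1,2,\dots,6n$. So $d_{6n}H(1\pm i)\in\Lambda$, and $d_{6n}a_n\in\Lambda\cap\Q=\Z[\frac12]$.
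\end{proof}

The next bound is wasteful at the odd primes, but we need it only at~$2$.

\begin{lemma}
\label{lem3}
We have $d_{24n}a_n\in\Z$.
\end{lemma}

\begin{proof}
Put $z=1+i+2x$, so that the endpoints $1+i$ and $1-i$ become $x=0$ and $x=-i$. Then $V(z)=-4U(x)$, where
$$
U(x)=1+(1-3i)x-3(1+i)x^2-2x^3,\qquad U(0)=U(-i)=1.
$$
Since
$$
(z-2)^2=2\bigl(2x^2+2(i-1)x-i\bigr)
\quad\text{and}\quad
z^2-2z+2=4x(x+i),
$$
we also have $N(z)=8G(x)$ with $G\in\Z[i][x]$. Now $8^4=4^6$, so $f(z)=G(x)^4/U(x)^6$ lies in the power series ring $\Z[i][[x]]$.

Let $h(x)=H(1+i+2x)-H(1+i)=\sum_{k\ge1}h_kx^k$. By \eqref{eq:H} and Lemma~\ref{lem1},
$$
h'(x)=\frac2z\bigl(f(z)^n-b_n\bigr)
=\frac{1-i}{1+(1-i)x}\bigl(f(z)^n-b_n\bigr)\in\Z[i][[x]],
$$
which means that $kh_k\in\Z[i]$ for all $k$. On the other hand, \eqref{eq:H} shows that the rational function $U^{6n}h$ is a \emph{polynomial} of degree at most $18n+6n=24n$. Its coefficients are thus $\Z[i]$-linear combinations of $h_1,\dots,h_{24n}$ alone, and so
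$$
d_{24n}\,U^{6n}h\in\Z[i][x].
$$
The value of this polynomial at $x=-i$ is $d_{24n}\bigl(H(1-i)-H(1+i)\bigr)$. By \eqref{eq:ab}, $d_{24n}a_n\in\Z[i]\cap\Q=\Z$.
\end{proof}

The power of $2$ in $d_m$ is the largest one not exceeding $m$, so $d_{24n}$ and $4d_{6n}$ contain the same power of $2$. Using Lemma~\ref{lem2} at the odd primes and Lemma~\ref{lem3} at $2$, we obtain the following.

\begin{proposition}
\label{prop1}
The numbers $4d_{6n}a_n$ and $b_n$ are integers.
\end{proposition}

\subsection*{Asymptotics}

Upper bounds for the two rates will be enough, provided we know that the rate of $b_n$ exists.

\begin{proposition}
\label{prop2}
We have $I_n=O(2^{-14n})$. The limit $\beta=\lim_{n\to\infty}b_n^{1/n}$ exists and satisfies $1\le\beta\le2^{23}$.
\end{proposition}

\begin{proof}
Put $t=(w-2)/(3-w)$, that is, $w=(2+3t)/(1+t)$. Then \eqref{eq:w} becomes
$$
f(z)=-\frac{t^4}{(1+t)^6\,Q^3},
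\qquad\text{where}\quad Q=4+t(4-t).
$$
Consequently $|f(z)|\le4^{-3}\cdot256^{-1}=2^{-14}$ wherever
\begin{equation}
|1+t|^2\ge4|t|
\qquad\text{and}\qquad
|Q|^3\ge256|t|.
\label{eq:two}
\end{equation}

The circles $|z|=\sqrt2$ and $|z-\frac32|=\frac12$ meet at $z_\pm=(4\pm i\sqrt2)/3$. We go from $1-i$ to $z_-$ along the first circle, from $z_-$ through $1$ to $z_+$ along the second, and from $z_+$ to $1+i$ along the first again, always staying in the strip $1\le\Re z\le\frac43$. This path avoids $\sqrt2$. As $f(1)=0$, the bound for $I_n$ will follow once \eqref{eq:two} is checked at all points $z\ne1$ of the path.

On the arcs of the first circle, $w=2\Re z\in[2,\frac83]$, so $0\le t\le2$. The inequality of the means gives $(1+t)^2\ge4t$ and $Q^2\ge16t(4-t)$. Since also $Q\ge4+2t$, we get
$$
Q^3\ge16t(4-t)(4+2t)=16t\bigl(16+2t(2-t)\bigr)\ge256t.
$$

On the second circle, both $z-1$ and $2-z$ lie on the circle with diameter $[0,1]$, so their reciprocals have real part $1$. Therefore
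$$
1+t=\frac1{3-w}=\frac1{z-1}+\frac2{2-z}
$$
has real part $3$, and $t=2+iy$ with $y$ real. Now $|1+t|^2=|t|^2+5\ge4|t|$. The number $Q=8+y^2=|t|^2+4$ is at least $8$ and at least $4|t|$, so $Q^3\ge8^2\cdot4|t|$. This proves \eqref{eq:two}.

We turn to $b_n$. Because the Laurent coefficients of \eqref{eq:pos} are nonnegative, the constant terms of its powers satisfy
$$
b_{m+n}\ge b_mb_n
\qquad\text{and}\qquad
1\le b_n\le f(-2x)^n\quad\text{for}\;0<x<1/\sqrt2.
$$
By the first inequality, Fekete's lemma applies to $\log b_n$, so the limit $\beta$ exists. In the second take $x=(5-\sqrt{17})/4$, for which $w=-2x-1/x=-5$. Then \eqref{eq:w} gives
\[
1\le\beta\le\frac{8^8\cdot7^4}{17^3}=2^{23}\cdot\frac{4802}{4913}<2^{23}.
\qedhere
\]
\end{proof}

\subsection*{Below seven}

The last step is the standard one of \cite[Remark~2.1]{Hat93}, and we include its proof. By Proposition~\ref{prop1},
$$
p_n=-4d_{6n}a_n
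\qquad\text{and}\qquad
q_n=4d_{6n}b_n>0
$$
are integers, and $\pi-p_n/q_n=I_n/b_n$. Set
$$
\sigma=\log\beta+6
\qquad\text{and}\qquad
\lambda=\log\beta+14\log2,
$$
so that $\lambda-\sigma=14\log2-6>0$ and $\lambda\le37\log2$. Fix $\eta$ with $0<2\eta<\lambda-\sigma$. By Proposition~\ref{prop2} and the Prime Number Theorem, there is an integer $n_0\ge1$ such that
$$
q_n\le e^{(\sigma+\eta)n}
\quad\text{and}\quad
\biggl|\pi-\frac{p_n}{q_n}\biggr|<e^{-(\lambda-\eta)n}
\qquad\text{for}\; n\ge n_0.
$$

Let $p$ and $q\ge1$ be integers, and let $\delta=|\pi-p/q|$. Then $\delta>0$ because $\pi$ is irrational, and we may assume that $\delta\le1$. Choose
$$
n=n_0+\biggl\lfloor\frac{\log(1/\delta)}{\lambda-\eta}\biggr\rfloor.
$$
For this $n$ we have
$$
\biggl|\pi-\frac{p_n}{q_n}\biggr|<\delta
\quad\text{and}\quad
q_n\le c\,\delta^{-\kappa},
\qquad\text{where}\quad
\kappa=\frac{\sigma+\eta}{\lambda-\eta}<1,\quad c=e^{(\sigma+\eta)n_0}.
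$$
The first inequality forces $p_n/q_n\ne p/q$, and so
$$
2\delta>\biggl|\frac pq-\frac{p_n}{q_n}\biggr|\ge\frac1{qq_n}\ge\frac{\delta^\kappa}{cq}.
$$
Thus $\delta>(2cq)^{-1/(1-\kappa)}$ with $c$ and $\kappa$ independent of $p$ and $q$, which gives $\mu(\pi)\le1/(1-\kappa)$. Letting $\eta\to0$, we conclude that
$$
\mu(\pi)\le\frac\lambda{\lambda-\sigma}\le\frac{37\log2}{14\log2-6}<7,
$$
where the last inequality says only that $\log2>42/61=0.688\dots$\,. This proves \eqref{eq:main}, and with it the bound $\mu(\pi)\le7.103205334137\dots$ of Zeilberger and Zudilin.

\begin{thebibliography}{OAI26}

\bibitem[Bai26]{Bai26}
\textsc{Y.~Bai},
The irrationality measure of $\pi$ is at most $7.101862832357$,
\emph{Preprint} \texttt{arXiv:2609.11276} (2026).

\bibitem[Fek23]{Fek23}
\textsc{M.~Fekete},
\"Uber die Verteilung der Wurzeln bei gewissen algebraischen Gleichungen mit ganzzahligen Koeffizienten,
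\emph{Math. Z.} \textbf{17} (1923), 228--249.

\bibitem[Hat93]{Hat93}
\textsc{M.~Hata},
Rational approximations to $\pi$ and some other numbers,
\emph{Acta Arith.} \textbf{63} (1993), 335--349.

\bibitem[Mah53]{Mah53}
\textsc{K.~Mahler},
On the approximation of $\pi$,
\emph{Indag. Math.} \textbf{15} (1953), 30--42.

\bibitem[MR26]{MR26}
\textsc{M.~Moor} and \textsc{B.~Rieck},
A family of integrals for $\pi$ with the symmetry $z\mapsto2/z$, and the bound $\mu(\pi)\le6.0446$,
\emph{Preprint} \texttt{arXiv:2611.37544} (2026).

\bibitem[Niv47]{Niv47}
\textsc{I.~Niven},
A simple proof that $\pi$ is irrational,
\emph{Bull. Amer. Math. Soc.} \textbf{53} (1947), 509.

\bibitem[OAI26]{OAI26}
\textsc{OpenAI},
The irrationality exponent of $\pi$ is $2$,
\emph{Preprint} (24 September 2026), \url{https://github.com/openai/math}.

\bibitem[Sal10]{Sal10}
\textsc{V.\,Kh.~Salikhov},
On the measure of irrationality of the number $\pi$,
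\emph{Math. Notes} \textbf{88} (2010), 563--573.

\bibitem[ZZ20]{ZZ20}
\textsc{D.~Zeilberger} and \textsc{W.~Zudilin},
The irrationality measure of $\pi$ is at most $7.103205334137\dots$,
\emph{Moscow J. Comb. Number Theory} \textbf{9} (2020), 407--419; \texttt{arXiv:1912.06345}.

\end{thebibliography}

\end{document}
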